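\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{mathpazo}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\bD}{\mathbf D}
\newcommand{\KK}{\mathbb K^{-1}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}

\title{Local correlation functions of doubly periodic Aztec diamonds\\ in the mesoscopic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

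\begin{abstract}
We study the dimer model on the Aztec diamond of size $n$ when one of its ordered regions is so small that its diameter is comparable to the correlation length inside it. Bain found the local asymptotics in this mesoscopic limit for the two-periodic weighting, along half of a diagonal. We prove that the limit is universal. For any doubly periodic weights, and any hole of the amoeba with area $O(1/n)$, the inverse Kasteleyn matrix is governed by the same one-parameter family of double integrals. No symmetry or genericity is assumed, and the two vertices may lie anywhere in a window of size $\sqrt n$ around the ordered region. The error is $O(1/n)$, which is sharp, and the expansion continues to all orders.
\end{abstract}

\section{Introduction}

\subsection{Overview}

A \textit{dimer model} selects a perfect matching of a weighted graph with probability proportional to the product of its edge weights. On a planar bipartite graph, the \textit{correlation functions} of the edges are given by minors of the inverse \textit{Kasteleyn matrix} \cite{Ken}. Doubly periodic weights give rise to \textit{frozen}, \textit{disordered} and \textit{ordered} (or gaseous) phases \cite{KOS}. The ordered phases correspond to the holes of the \textit{amoeba}, which is the image of the spectral curve under $\operatorname{Log}(z,w)=(\log|z|,\log|w|)$. As the weights vary, a hole may close up, and the spectral curve then acquires a node.

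The \textit{Aztec diamond} displays all three phases. For the two-periodic weighting, its inverse Kasteleyn matrix was analyzed in \cite{CJ,DK}, where Airy and Pearcey kernels appear at the boundary of the ordered region. Berggren and Borodin \cite{BB} treated generic doubly periodic weights. Boutillier and de Tili\`ere \cite{BdT} found an exact formula for \textit{Fock's weights} \cite{Fock,BCdT}, which include all periodic ones; see also \cite{BBS,BBG}. In the asymptotic results of these papers the spectral curve stays fixed as the graph grows. Weights that approach criticality have been studied in the plane and in Temperleyan domains, where they lead to massive scaling limits \cite{Chh,Mas,BH,BMR}.

Bain \cite{Bain} combined the two effects. She took the two-periodic Aztec diamond of size $n=4m$ with weights $1$ and $a=1-Bm^{-1/2}$, so that the ordered region and the correlation length both have size $\sqrt n$. For two vertices at bounded distance from each other, near one half of a diagonal, she computed the inverse Kasteleyn matrix up to $O(n^{-1}\log n)$. In \cite{Bain2} she conjectured a formula for vertices near that half diagonal at distance of order $\sqrt n$. She also predicted similar behavior off the diagonal and in other models, citing numerical evidence for the six-vertex model \cite{BR}.

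\subsection{Informal description of our results}

We confirm this prediction for every doubly periodic Aztec diamond. Take a hole of the amoeba with area $O(1/n)$. The other holes may be large, small or closed, and the ordered region in question need not be at the center of the diamond. Near that region, the inverse Kasteleyn matrix is the sum of the whole plane inverse and a double integral of order $n^{-1/2}$ with exponent
\begin{equation}\label{eq:Phi}
\Phi_X(\lambda)=X\lambda+\overline X\lambda^{-1}+T(\lambda^2+\lambda^{-2}).
\end{equation}
Here $X\in\mathbb C$ is the rescaled position, and $T$ is comparable to $n$ times the area of the hole. Apart from $T$, the weights enter this term only through a scale factor, an affine change of coordinates and a phase at each vertex.

The result holds in the whole window and at all separations, and it comes with an expansion to all orders. For Bain's model we write down the first two terms, with error $O(n^{-3/2})$. Our estimates are uniform as $T\to0$. They are not uniform as $T\to\infty$, where Airy and Pearcey behavior is expected to take over.

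The proof represents half of the spectral curve as a disc with circular holes, as in \cite{BBS}. The small hole is then surrounded by a long annulus, on which Laurent series converge rapidly. A maximum principle supplies the contours outside the annulus. It also rules out degenerate saddle points, and this is why there is only one family of limits.

\section{Main result}

\subsection{Definition of model}\label{sec:model}

We use the coordinates of \cite{Bain}. A point of $\mathbb Z^2$ is a white vertex if its coordinates are (odd, even), a black vertex if they are (even, odd), and a face otherwise. White vertices are denoted by $x$ and black vertices by $y$, and they are adjacent when $x-y=(\pm1,\pm1)$. The Aztec diamond of size $n$ is the subgraph induced on $[0,2n]^2$. We work with Fock's weights, which we describe through the following \textit{data}.

\begin{enumerate}
\item[(D1)] A domain $D$, obtained by removing $g\ge1$ disjoint closed discs from the open unit disc. Its boundary circles $\cC_0,\dots,\cC_g$ have centers $o_j$ and radii $r_j$. Here $\cC_0$ is the unit circle, and $\cC_1$ has center $0$ and radius $r=r_1$. We call $\cC_1,\dots,\cC_g$ the inner circles.
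\item[(D2)] Sequences $(\alpha_j)_{j\in\mathbb Z}$ and $(\beta_j)_{j\in\mathbb Z}$ of \textit{angles} in $\cC_0$, with periods $2k$ and $2\ell$. The families $\alpha_{\rm odd},\beta_{\rm odd},\alpha_{\rm even},\beta_{\rm even}$ lie in disjoint closed arcs $I_1,I_2,I_3,I_4$, which are in counterclockwise order. Indices of arcs are read modulo $4$.
\item[(D3)] Complex numbers $\chi=(\chi_0,\dots,\chi_g)$ of modulus one, with $\chi_1=1$.
\end{enumerate}
The data are \textit{$\delta$-separated} if $g,k,\ell\le1/\delta$, and any two of the circles, and any two of the arcs, are at distance at least $\delta$. No lower bound is placed on the radii.

Given a smooth real function on $\partial D$, there is a holomorphic function on $D$ whose imaginary part differs from it by a constant on each circle, and it is unique up to an additive constant. This is the modified Dirichlet problem \cite{Mus}. So for $\xi\in\cC_0$ there is a unique function
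\[
\cL_\xi(u)=\log(1-u/\xi)+h_\xi(u)
\]
such that $h_\xi$ is holomorphic on $\overline D$, $\Im h_\xi$ is constant on $\cC_0$, $\Im\cL_\xi$ is constant on each inner circle, and $\cL_\xi$ has mean zero on $\cC_1$.

To each $f\in\mathbb Z^2$ we attach a formal sum of angles $\bD(f)$, by setting $\bD(0,0)=\sum_{j=1}^n(\alpha_{2j}-\beta_{2j})$ and
\begin{equation}\label{eq:Abel}
\bD(f)-\bD(f-(1,0))=(-1)^{f_1+1}\alpha_{f_1},\qquad \bD(f)-\bD(f-(0,1))=(-1)^{f_2}\beta_{f_2}.
\end{equation}
Its degree is $1$ at white vertices, $-1$ at black vertices and $0$ at faces. If $\bD(f)=\sum n_\xi\,\xi$, put $F_f=-\sum n_\xi\cL_\xi$. A meromorphic function $\sigma$ on $\overline D$ is \textit{$\chi$-real} if
\begin{equation}\label{eq:real}
\sigma(u)=\chi_j\,\frac{r_j}{u-o_j}\,\overline{\sigma(u)}\qquad\text{for }u\in\cC_j,\ 0\le j\le g.
\end{equation}
We show in Section~\ref{sec:defs} that there are a nonzero $\chi$-real function $\psi_x$ and a nonzero $\overline\chi$-real function $\phi_y$ of the form
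\[
\psi_x=A_xe^{F_x},\qquad \phi_y=B_ye^{-F_y},\qquad A_x,B_y\text{ holomorphic on }\overline D,
\]
each unique up to a real factor. The means $\sa_x$ and $\sbb_y$ of $A_x$ and $B_y$ over $\cC_1$ are nonzero, and we normalize them to have modulus one. The remaining signs are arbitrary.

If $(x,y)$ is an edge, then $\bD(x)-\bD(y)=\xi+\xi'$ with $\xi\in I_q$ and $\xi'\in I_{q+1}$ for some $q$. We put
\begin{equation}\label{eq:K}
K(y,x)=\big(i\Res_{u=\xi}\psi_x(u)\phi_y(u)\big)^{-1}
\end{equation}
and give the edge the weight $|K(y,x)|$. For non-adjacent vertices $K(y,x)=0$.

\subsection{Kasteleyn solution}

By Theorem~\ref{thm:formula} below, $K$ is a real Kasteleyn matrix. Let $K^{-1}$ be the inverse of its restriction to the Aztec diamond. By \cite{Ken}, the probability that the distinct edges $e_j=(x^j,y^j)$ are all present is
\begin{equation}\label{eq:corr}
\rho(e_1,\dots,e_N)=\prod_{j}K(y^j,x^j)\cdot\det\big(K^{-1}(x^j,y^l)\big)_{j,l=1}^N .
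\end{equation}
By \eqref{eq:Abel}, the function $\psi_x\phi_y$ has no poles in
\begin{equation}\label{eq:free}
I_1\text{ if }x_1<y_1,\qquad I_2\text{ if }x_2>y_2,\qquad I_3\text{ if }x_1>y_1,\qquad I_4\text{ if }x_2<y_2 .
\end{equation}
Exactly two of these conditions hold, and we call the two corresponding arcs, which are adjacent, \textit{free}. The whole plane inverse of \cite{BCdT} attached to $\cC_1$ is
\begin{equation}\label{eq:gas}
\KK(x,y)=\frac1\pi\Re\int_\gamma\psi_x\phi_y\,du,
\end{equation}
where $\gamma$ is any path in $D$ from $\cC_1$ to a free arc. The path does not matter, because $\psi_x\phi_y\,du$ is purely imaginary along $\partial D$.

\subsection{Main theorem}

Write $[H]_j$ for the coefficient of $u^j$ in the Laurent expansion of a function $H$ around $\cC_1$. Let $\cL^{(q)}$ be the average of $\cL_\xi$ over one period of the family of angles in $I_q$. For $p\in\mathbb R^2$ put
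\begin{gather*}
\cF_p=-p_1\cL^{(1)}+p_2\cL^{(2)}-(1-p_1)\cL^{(3)}+(1-p_2)\cL^{(4)},\\
\zeta_1=[\cL^{(3)}-\cL^{(1)}]_1,\qquad \zeta_2=[\cL^{(2)}-\cL^{(4)}]_1 .
\end{gather*}
Lemma~\ref{lem:saddle} shows the following for small $r$. The numbers $\zeta_1,\zeta_2$ are independent over $\mathbb R$, the unique solution $p^*$ of $[\cF_p]_1=0$ lies in $(0,1)^2$, and $\tau=[\cF_{p^*}]_2$ is nonzero. Rotating $D$ does not change the weights, so we may assume that $\tau>0$. The asymptotic coordinates are
\begin{equation}\label{eq:coords}
T=\tau nr^2,\qquad X=\frac r2\sum_{j=1,2}(x_j-2np^*_j)\zeta_j,\qquad Y=\frac r2\sum_{j=1,2}(y_j-2np^*_j)\zeta_j .
\end{equation}
With $\Phi$ as in \eqref{eq:Phi}, and $\mathrm K_0,\mathrm K_1$ the modified Bessel functions, define
\begin{align}
\mathcal G_T(X,Y;\sa,\sbb)&=\frac1{4\pi^2i}\int_{-i\infty}^{i\infty}\!d\lambda\int_{-\infty}^{\infty}\!d\mu\;
\frac{(\sa+\overline\sa/\lambda)(\sbb+\overline\sbb/\mu)}{\lambda-\mu}\,e^{\Phi_X(\lambda)-\Phi_Y(\mu)},\label{eq:G}\\
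\mathcal B(Z;\sa,\sbb)&=\frac2\pi\Big(\Re(\sa\overline\sbb)\,\mathrm K_0(2|Z|)-\Re\big(\sa\sbb\overline Z/|Z|\big)\,\mathrm K_1(2|Z|)\Big).\label{eq:B}
\end{align}
The integrand in \eqref{eq:G} decays rapidly at $0$ and at $\infty$ in each variable.

\begin{theorem}\label{thm:main}
Fix $\delta,M>0$. Suppose that the data are $\delta$-separated, that $r\le Mn^{-1/2}$, and that $x$ and $y$ are within distance $M\sqrt n$ of $2np^*$. Then, as $n\to\infty$,
\begin{align}
K^{-1}(x,y)&=\KK(x,y)+r\,\mathcal G_T(X,Y;\sa_x,\sbb_y)+O(n^{-1}),\label{eq:main1}\\
\KK(x,y)&=r\,\mathcal B(X-Y;\sa_x,\sbb_y)+O(|x-y|^{-2}).\label{eq:main2}
\end{align}
More generally, let $\Pi_0,\Pi_1,\dots$ be the Laurent polynomials defined in \eqref{eq:Pi}. For every $N\ge1$,
\begin{equation}\label{eq:main3}
K^{-1}(x,y)=\KK(x,y)+\sum_{j=0}^{N-1}\frac r{4\pi^2i}\int_{-i\infty}^{i\infty}\!d\lambda\int_{-\infty}^{\infty}\!d\mu\,\frac{\Pi_j(\lambda,\mu)}{\lambda-\mu}\,e^{\Phi_X(\lambda)-\Phi_Y(\mu)}+O(n^{-(N+1)/2}),
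\end{equation}
and the term with index $j$ is $O(n^{-(j+1)/2})$. All estimates are uniform, with constants depending only on $\delta$, $M$ and $N$.
\end{theorem}

The hypotheses hold at every small hole of every periodic model.

\begin{theorem}\label{thm:periodic}
Fix $k,\ell,M$. Let $\nu$ be edge weights with values in $[1/M,M]$ that are invariant under $2k\mathbb Z\times2\ell\mathbb Z$. Suppose that the amoeba of $\nu$ has a hole of area $\mathsf A\le M/n$, where $n$ is large in terms of $k,\ell,M$. Then $\nu$ is gauge equivalent to $|K|$ for some $\delta$-separated data, with $\delta=\delta(k,\ell,M)$, in which $\cC_1$ corresponds to that hole. The matrix $\KK$ is the inverse Kasteleyn matrix of its ordered phase, and
\begin{equation}\label{eq:area}
\mathsf A=4\pi k\ell\,|\Im(\zeta_1\overline{\zeta_2})|\,r^2\,(1+O(r)).
\end{equation}
Hence Theorem~\ref{thm:main} applies, with $T\asymp n\mathsf A$. In particular, it applies to any hole that opens at a node of a given spectral curve when the weights are changed by $O(n^{-1/2})$.
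\end{theorem}

We now specialize to Bain's model. Give weight $a$ to the edges around the faces $f$ with odd coordinates and $f_1+f_2\equiv2 \pmod 4$, and weight $1$ to the other edges. Her Kasteleyn matrix $K_a$ has an extra factor $i$ on edges parallel to $(-1,1)$. Let $\KK_a$ be its bounded inverse on the whole plane, which is called $\KK_{a,0,0}$ in \cite{Bain}.

\begin{theorem}\label{thm:two}
Let $0<1-a\le Mn^{-1/2}$, and let $x,y$ be within $M\sqrt n$ of $(n,n)$, with $x_1+x_2\equiv2\varepsilon_1+1$ and $y_1+y_2\equiv2\varepsilon_2+1\pmod4$. Put
\[
\varrho=\frac{1-a}{2(1+a)},\quad T=n\varrho^2,\quad X=\varrho\,(x_1-n+i(x_2-n)),\quad Y=\varrho\,(y_1-n+i(y_2-n)).
\]
Then, uniformly,
\begin{multline}\label{eq:two}
K_a^{-1}(x,y)=\KK_a(x,y)+\frac{(1-i)\,i^{\,y_2-x_2}\varrho}{4\pi^2i\sqrt a}\int_{-i\infty}^{i\infty}\!d\lambda\int_{-\infty}^\infty\!d\mu\,
\Big(1+\frac{i(-1)^{\varepsilon_1}}\lambda\Big)\Big(1+\frac{(-1)^{\varepsilon_2}}\mu\Big)\\
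\times\Big(\frac1{\lambda-\mu}+\varrho\Big(\frac{i^{1-n}}\lambda-\frac{i^{\,n-1}}\mu\Big)\Big)e^{\Phi_X(\lambda)-\Phi_Y(\mu)}+O(n^{-3/2}).
\end{multline}
\end{theorem}

\begin{remark}
The second term of the expansion depends on $n$ modulo $4$. Since $\int_{\mathbb R}e^{-T(\mu^2+\mu^{-2})}d\mu=\sqrt{\pi/T}\,e^{-2T}$, its modulus at $X=Y=0$ is $e^{-4T}/(2\pi n\sqrt a)$. So the error in \eqref{eq:main1} cannot be improved.
\end{remark}

\begin{remark}
In the notation of \cite{Bain} we have $T\to B^2/4$ and $X\to B^2\alpha(1+i)/2$. Her exponent becomes $\Phi_X(e^{i\theta})$ under the substitution $\sqrt{1/2-2iw}=\cos\theta$, $\sqrt{1/2+2iw}=\sin\theta$. Her logarithmic term comes from expanding $\KK_a$. In general, $\Phi_X$ has four distinct critical points on the unit circle exactly when $X$ is inside the astroid $|\Re X|^{2/3}+|\Im X|^{2/3}=(4T)^{2/3}$. This astroid meets her half diagonal at the threshold $\alpha=-1/\sqrt2$. The contours in \eqref{eq:G} are the same on both sides of it.
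\end{remark}

\begin{corollary}\label{cor:corr}
In the setting of Theorem~\ref{thm:main}, an edge $e=(x,y)$ in the window satisfies
\[
\rho(e)=K(y,x)\big(\KK(x,y)+r\,\mathcal G_T(X,Y;\sa_x,\sbb_y)\big)+O(n^{-1}).
\]
Put $\mathcal K(x,y)=\mathcal B(X-Y;\sa_x,\sbb_y)+\mathcal G_T(X,Y;\sa_x,\sbb_y)$. If $e'=(x',y')$ is an edge in the window at distance at least $\sqrt n/M$ from $e$, then
\[
\rho(e,e')-\rho(e)\rho(e')=-r^2K(y,x)K(y',x')\,\mathcal K(x,y')\,\mathcal K(x',y)+O(n^{-3/2}).
\]
\end{corollary}

\subsection{Overview of paper}

Section~\ref{sec:results} states an exact formula for $K^{-1}$ and two asymptotic results, and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:corr}. The asymptotic results are proved in Sections~\ref{sec:I} and~\ref{sec:gas}. Appendix~\ref{sec:app} contains the proofs of the exact formula and of Theorems~\ref{thm:periodic} and~\ref{thm:two}.

\section{Main asymptotic results and proof of main theorem}\label{sec:results}

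\subsection{Definitions and inverse Kasteleyn matrix formula}\label{sec:defs}

Let $\Sigma$ be the double of $D$, that is, the Riemann surface of genus $g$ obtained by gluing $\overline D$ to its mirror image along the boundary. Define a line bundle $L_\chi$ on $\Sigma$ as follows. A section is a function $\sigma$ on $\overline D$ together with a function $\widetilde\sigma$ on the mirror image, such that $\sigma=\chi_jr_j(u-o_j)^{-1}\widetilde\sigma$ on $\cC_j$. Its \textit{size} is $|\sigma|$ on one half and $|\widetilde\sigma|$ on the other. A $\chi$-real function gives the \textit{real} section $(\sigma,\overline\sigma)$, and every section is a complex combination of two real ones.

If $\sigma$ and $\sigma'$ are sections of $L_\chi$ and $L_{\overline\chi}$, then $\sigma\sigma'du$ extends to a differential on $\Sigma$, because $d\overline u=-r_j^2(u-o_j)^{-2}du$ along $\cC_j$. So $L_\chi\otimes L_{\overline\chi}$ is the canonical bundle. The degree of $L_\chi$ is continuous in $\chi$, and hence equals $g-1$. The next lemma also holds for $g=0$, and does not use $\chi_1=1$.

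\begin{lemma}\label{lem:sections}
The bundle $L_\chi$ has no nonzero holomorphic section. For $\xi\in\cC_0$ there is a $\chi$-real function whose only pole is a simple pole at $\xi$, and it is unique up to a real factor. It has one simple zero on each inner circle and no other zeros.
\end{lemma}

\begin{proof}
Let $\sigma\ne0$ be $\chi$-real. On $\cC_j$ the function $\big((u-o_j)/\chi_j\big)^{1/2}\sigma$ is real, and it changes sign after a full turn. So the number of zeros minus poles of $\sigma$ on each circle is odd. A holomorphic real section would thus have at least $g+1$ zeros, which is impossible in degree $g-1$. By Riemann--Roch, the sections with at most a simple pole at $\xi$ form a line. This line is preserved by the mirror symmetry, so it is spanned by a real section. That section has $g$ zeros, and at least one lies on each inner circle.
\end{proof}

Let $f$ be a face at distance one from $x$, so that $\bD(x)=\bD(f)+\xi$ for an angle $\xi$. As $\bD(f)$ has degree zero, $e^{F_f}/\overline{e^{F_f}}$ is constant on each circle. Multiplication by $e^{F_f}$ therefore carries the $\chi'$-real functions onto the $\chi$-real ones, for some $\chi'$ depending on $f$. This gives the existence and uniqueness of $\psi_x$, in the form
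\begin{equation}\label{eq:psi}
\psi_x=e^{F_f}\sigma,\qquad A_x=e^{\cL_\xi}\sigma,
\end{equation}
with $\sigma$ as in Lemma~\ref{lem:sections} for $\chi'$. In particular $A_x$ has no zeros on $\cC_0$. The function $e^{i\theta/2}A_x(re^{i\theta})$ is real and has a single zero $\theta_0$ modulo $2\pi$. Its integral against $\sin((\theta-\theta_0)/2)$ is therefore nonzero, and so $\sa_x\ne0$. The same arguments apply to $\phi_y$.

Since $L_\chi$ has degree $g-1$ and no holomorphic sections, it has a Szeg\H o kernel $S(u,v)$ \cite[Chapter~II]{Fay}. This is the unique meromorphic section of $L_{\overline\chi}$ in $u$ and of $L_\chi$ in $v$ whose only singularity is a simple pole on the diagonal, with $S(u,v)-(u-v)^{-1}$ holomorphic on $\overline D\times\overline D$.

If $\gamma$ is a path from $\cC_1$ to $\cC_0$, its \textit{double} $\Gamma$ is the closed curve that follows the mirror image of $\gamma$ backwards and then follows $\gamma$. Equation~\eqref{eq:gas} reads $\KK=\frac1{2\pi}\int_\Gamma\psi_x\phi_y\,du$.

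\begin{theorem}\label{thm:formula}
The matrix $K$ is real and satisfies the Kasteleyn sign condition, and $K\KK$ is the identity on the whole plane. Let $\gamma_1,\dots,\gamma_4$ be disjoint simple paths in $D$ from $\cC_1$ to $I_1,\dots,I_4$, with doubles $\Gamma_1,\dots,\Gamma_4$. Then on the Aztec diamond $K^{-1}=\KK+\mathcal I$, where
\begin{equation}\label{eq:I}
\mathcal I(x,y)=\frac1{4\pi^2i}\int_{\Gamma_2-\Gamma_4}du\int_{\Gamma_1-\Gamma_3}dv\;\psi_x(u)\,S(u,v)\,\phi_y(v).
\end{equation}
\end{theorem}

This is the formula of \cite{BdT} with the contours moved so that they cross $\cC_1$. For two-periodic weights, a decomposition of this kind goes back to \cite{CJ}. We give a direct proof in Appendix~\ref{sec:formulaproof}.

\subsection{Statement of asymptotic results}

Put $\rho_0=\delta/4$ and assume $r\le\rho_0/2$. The \textit{neck} is the part of $\Sigma$ formed by the annulus $r\le|u|\le2\rho_0$ and its mirror image. We identify it with $r^2/(2\rho_0)\le|u|\le2\rho_0$ by reflection in $\cC_1$, and we write sections there as functions by analytic continuation across $\cC_1$. Put $u=r\lambda$ and $v=r\mu$. The mirror symmetry is $\lambda\mapsto1/\overline\lambda$, and the size of a section $\sigma$ is $|\sigma|\min(1,|\lambda|)$. By \eqref{eq:real}, and since $F_x$ is real with mean zero on $\cC_1$, we have expansions
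\begin{gather*}
A_x=\sum_{j\ge0}A_{x,j},\qquad A_{x,j}=r^j\big([A_x]_j\lambda^j+\overline{[A_x]_j}\,\lambda^{-j-1}\big),\\
F_x=\sum_{j\ge1}r^j\big([F_x]_j\lambda^j+\overline{[F_x]_j}\,\lambda^{-j}\big)=\Phi_X+\sum_{j\ge1}E_{x,j}.
\end{gather*}
Here $E_{x,1}$ consists of the terms of $F_x-\Phi_X$ of degrees $\pm1,\pm2,\pm3$, and for $j\ge2$ the terms of degree $\pm(j+2)$ form $E_{x,j}$. Define $B_{y,j}(\mu)$ and $E_{y,j}(\mu)$ in the same way. Finally write
\[
rS(r\lambda,r\mu)=\frac1{\lambda-\mu}+\sum_{j\ge1}R_j(\lambda,\mu),
\]
where $R_j$ collects the monomials $\lambda^l\mu^{l'}$ with $|l+\frac12|+|l'+\frac12|=j$. The Laurent polynomials $\Pi_j$ are defined by
\begin{multline}\label{eq:Pi}
\sum_{j\ge0}\epsilon^j\Pi_j=\Big(\sum_{j\ge0}\epsilon^jA_{x,j}\Big)\Big(\sum_{j\ge0}\epsilon^jB_{y,j}\Big)\Big(1+(\lambda-\mu)\sum_{j\ge1}\epsilon^jR_j\Big)\\
\times\exp\Big(\sum_{j\ge1}\epsilon^j(E_{x,j}-E_{y,j})\Big).
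\end{multline}

\begin{theorem}\label{thm:I}
Under the hypotheses of Theorem~\ref{thm:main}, $\mathcal I(x,y)$ equals the sum over $j$ in \eqref{eq:main3}, up to $O(n^{-(N+1)/2})$. The term with index $j$ is $O(n^{-(j+1)/2})$.
\end{theorem}

\begin{theorem}\label{thm:gas}
For $\delta$-separated data with $r\le r_*(\delta)$, Equation~\eqref{eq:main2} holds uniformly for all $x$ and $y$ in the plane.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:saddle}, the window lies inside the Aztec diamond for large $n$. Theorems~\ref{thm:formula} and~\ref{thm:I} give \eqref{eq:main3}. Since $\Pi_0=(\sa_x+\overline{\sa_x}/\lambda)(\sbb_y+\overline{\sbb_y}/\mu)$, the case $N=1$ is \eqref{eq:main1}. Theorem~\ref{thm:gas} gives \eqref{eq:main2}. \qed

\subsection{Proof of Corollary~\ref{cor:corr}}

The entries of $K$ are bounded, by \eqref{eq:K} and Lemma~\ref{lem:bounds}. Lemma~\ref{lem:saddle} gives $|X-Y|\asymp r|x-y|$. Since $\mathrm K_0(t)\le\mathrm K_1(t)\le1/t$, it follows that $r\mathcal B=O(|x-y|^{-1})$. Also $r\mathcal G_T=O(n^{-1/2})$. Now insert \eqref{eq:main1} and \eqref{eq:main2} into \eqref{eq:corr}. \qed

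\section{Asymptotics of $\mathcal I(x,y)$}\label{sec:I}

We obtain uniformity from compactness. If a uniform estimate failed, it would fail along every subsequence of some sequence of $\delta$-separated data. We may therefore work with a \textit{convergent sequence} of data, along which $g,k,\ell$ are constant and the centers, radii, angles and $\chi$ converge. After a slight enlargement, the arcs may be taken constant too.

An inner circle whose radius tends to zero is said to \textit{collapse}. Let $D_*$ be the limit domain, with the collapsed circles filled in. When $r\to0$ we have $0\in D_*$, and on $D_*$ we normalize $\cL_\xi$ by $\cL_\xi(0)=0$.

\subsection{Basic bounds}

We first record a \textit{collar estimate}. Let $\eta\le\delta/2$ and $j\ge1$. Suppose a section $\sigma$ is holomorphic on the collar $r_j\le|u-o_j|\le r_j+\eta$ and on its mirror image, and has size at most $1$ on the two boundary circles. Expand $\sigma=\sum\sigma_l\lambda^l$ with $\lambda=(u-o_j)/r_j$. Cauchy's estimate gives $|\sigma_l|,|\sigma_{-l-1}|\le(1+\eta/r_j)^{-l}$ for $l\ge0$. Summing, we see that the size of $\sigma$ is at most $C/\eta$ on the collar of width $\eta/2$ and its mirror image, however small $r_j$ is.

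\begin{lemma}\label{lem:bounds}
The following hold uniformly over $\delta$-separated data.
\begin{enumerate}
\item[(i)] $|h_\xi|\le C$ on $\overline D$. Along a convergent sequence with $r\to0$, $h_\xi$ converges to the corresponding function for $D_*$, locally uniformly on $\overline{D_*}$ away from the collapsed circles.
\item[(ii)] The size of $S(u,v)$ is at most $C_\eta$ if $u,v\in\Sigma$ are at distance at least $\eta$, and one of them is at distance at least $\eta$ from the inner circles.
\item[(iii)] If $r$ is small, then $|A_x|,|B_y|\le C$ on $\overline D$, and $|A_x|,|B_y|\ge1/C$ on $\cC_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bounded harmonic function $\Im\cL_\xi$ is constant on each inner circle. Its flux through each of them is zero, because $\cL_\xi$ is single valued. By Hopf's lemma its extreme values are approached on $\cC_0$, where it oscillates by $\pi$. So $\Im h_\xi$ has oscillation at most $2\pi$.

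The function $h_\xi$ extends by reflection across $\cC_0$. Hence $h_\xi'$ is bounded outside the collars of width $\delta/4$, and $h_\xi$ has bounded oscillation there. Reflecting $\cL_\xi$ across an inner circle and applying the maximum principle extends this bound to the collars. The normalization on $\cC_1$ then gives $|h_\xi|\le C$. Any subsequential limit is bounded, so its singularities at collapsed circles are removable. It solves the modified Dirichlet problem on $D_*$ and is therefore unique.

(ii) By symmetry we may assume that $v\in\overline D$ is the point far from the inner circles, and that $\eta\le\delta/2$. Let $Q$ be the maximal size of $S(\cdot,v)$ outside the $\eta/2$-neighborhood of $v$. Suppose that $Q\to\infty$ along a convergent sequence, with $v$ converging as well, and put $\sigma=S(\cdot,v)/Q$.

Near $v$ the function $(u-v)\sigma$ is bounded, by the maximum principle (after continuation across $\cC_0$ if necessary). Its value $1/Q$ at $v$ tends to zero. So a subsequence of the $\sigma$ converges, away from $v$ and the collapsed circles, to a section on the double of $D_*$ with only removable singularities. This limit is zero by Lemma~\ref{lem:sections}. By the collar estimate, $\sigma\to0$ uniformly near the collapsed circles as well. This contradicts the definition of $Q$.

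(iii) Scale $\sigma$ in \eqref{eq:psi} to have a residue of modulus one. By (ii), applied with $\overline{\chi'}$ in place of $\chi$, and the maximum principle, $(u-\xi)\sigma$ is bounded. Along a convergent sequence with $r\to0$, a subsequence of the $\sigma$ converges to a function as in Lemma~\ref{lem:sections} for $D_*$. Thus $e^{\cL_\xi}\sigma$ is bounded, and its limit vanishes neither on $\cC_0$ nor at $0$. Its mean over $\cC_1$ equals its mean over $|u|=\rho_0$, which converges to the value of the limit at $0$. So normalizing $|\sa_x|=1$ changes $e^{\cL_\xi}\sigma$ by a factor bounded above and below. The proof for $B_y$ is the same.
\end{proof}

\subsection{Contours of steepest ascent and descent}

\begin{lemma}\label{lem:paths}
On a limit domain $D_*\ni0$, let $H=\sum m_\xi\cL_\xi$ be a finite sum with real masses, not all zero, and $\sum m_\xi=0$. Suppose $H(u)=\kappa u^j+O(u^{j+1})$ with $\kappa\ne0$. Then each of the $2j$ rays on which $\kappa u^j$ is real has an initial segment that extends to a simple piecewise smooth path with the following properties.
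\begin{enumerate}
\item[(i)] Apart from its endpoints, the path lies in $D_*$, and $\Re H$ does not vanish on it.
\item[(ii)] It ends at a point $\xi\in\cC_0$, where $m_\xi>0$ if $\Re H<0$ on the path, and $m_\xi<0$ if $\Re H>0$.
\end{enumerate}
The paths meet only at $0$, and may be chosen to avoid any finite subset of $D_*\setminus\{0\}$. In particular, the masses change sign at least $2j$ times around $\cC_0$.
\end{lemma}

\begin{proof}
Since $\sum m_\xi=0$, the function $\Im H$ is locally constant on $\partial D_*$ away from the masses. So $U=\Re H$ extends to an even harmonic function on the double of $D_*$ minus the masses. It tends to $-\infty$ at positive masses and to $+\infty$ at negative ones.

Let $W$ be a component of $\{U<0\}\cap D_*$. If no positive mass lay in $\overline W$, then $U$ would attain a negative minimum over $\overline W$. This would be a local minimum on the double, which is impossible. So $W$ contains a neighborhood in $D_*$ of a positive mass. Likewise every component of $\{U>0\}\cap D_*$ contains a neighborhood of a negative mass.

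Near $0$, the set $\{U\ne0\}$ consists of $2j$ sectors of alternating sign. Suppose two of them were in the same component. Then a Jordan curve through $0$, otherwise contained in that component, would surround a sector of the opposite sign. The component of that sector could not reach $\cC_0$, a contradiction. So the sectors lie in $2j$ distinct components, and we choose one path in each. The paths reach $\cC_0$ in the cyclic order in which they leave $0$.
\end{proof}

\begin{lemma}\label{lem:tail}
Along a convergent sequence with $r\to0$, let $H=\sum m_l\cL_{\xi_l}$, where $\xi_l$ runs over the $2k+2\ell$ angles of one period. Suppose that the $m_l$ converge, and that the limit $H_*$ is as in Lemma~\ref{lem:paths}. Let $\gamma$ be one of its paths with $\Re H_*<0$, avoiding the collapsed circles other than $\cC_1$. Suppose that $m_l\ge0$ whenever $\xi_l$ is in the arc where $\gamma$ ends. Then for each $\eta>0$ there is $c>0$ such that eventually $\Re H\le-c$ on $\gamma\cap\{|u|\ge\eta\}$.
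\end{lemma}

\begin{proof}
Let $\xi_*$ be the endpoint of $\gamma$. Some $\xi_l$ tends to $\xi_*$ with $\lim m_l>0$. By Lemma~\ref{lem:bounds}(i), near $\xi_*$ we have $\Re H\le m_l\log|u-\xi_l|+C$. So $\Re H\le-1$ eventually, on a fixed neighborhood of $\xi_*$. On the rest of $\gamma\cap\{|u|\ge\eta\}$ we have $H\to H_*$ uniformly.
\end{proof}

\subsection{Location of the saddle point}

\begin{lemma}\label{lem:saddle}
There is $c=c(\delta)>0$ such that, for $\delta$-separated data with $r\le c$,
\[
|\Im(\zeta_1\overline{\zeta_2})|\ge c,\qquad p^*\in[c,1-c]^2,\qquad c\le|\tau|\le1/c .
\]
\end{lemma}

\begin{proof}
Take a convergent sequence with $r\to0$. By Lemma~\ref{lem:bounds}(i), $[\cL_\xi]_j$ converges to a Taylor coefficient at $0$ of the limit function. So it suffices to prove the qualitative statements on $D_*$.

A nonzero real combination of $\cL^{(3)}-\cL^{(1)}$ and $\cL^{(2)}-\cL^{(4)}$ has masses with only two sign changes. By Lemma~\ref{lem:paths} its derivative at $0$ is nonzero. So $\zeta_1$ and $\zeta_2$ are independent, and $[\cF_p]_1=[\cF_0]_1+p_1\zeta_1+p_2\zeta_2$ has a unique zero $p^*\in\mathbb R^2$.

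The function $\cF_{p^*}$ vanishes at $0$ to some order $j\ge2$. Its masses on the four arcs have the signs of $-p_1^*$, $p_2^*$, $p^*_1-1$ and $1-p_2^*$, so there are at most four sign changes. Lemma~\ref{lem:paths} forces $j=2$, that is $\tau\ne0$, and it forces these four numbers to alternate in sign. The first and third add up to $-1$, so both are negative and the other two are positive. Hence $p^*\in(0,1)^2$.
\end{proof}

\subsection{Asymptotic expansion of the integrand}

From now on assume the hypotheses of Theorem~\ref{thm:main}. For $\lambda\in i\mathbb R\setminus\{0\}$ and $\mu\in\mathbb R\setminus\{0\}$ put
\[
t=r\max(|\lambda|,|\lambda|^{-1}),\qquad s=r\max(|\mu|,|\mu|^{-1}),\qquad m=\max(t,s).
\]
Then $|d\lambda/\lambda|=dt/t$ and $|d\mu/\mu|=ds/s$. As the two axes are perpendicular,
\begin{equation}\label{eq:cauchy}
\frac{|\lambda\mu|^{1/2}}{|\lambda-\mu|}\le\min\big(|\lambda/\mu|,|\mu/\lambda|\big)^{1/2}\le\frac{(ts)^{1/2}}m .
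\end{equation}

\begin{lemma}\label{lem:terms}
For all such $\lambda,\mu$ and all $j$,
\begin{gather*}
|\lambda|^{1/2}|A_{x,j}|\le C(t/r)^{1/2}(t/\rho_0)^j,\qquad |E_{x,j}|\le C(t/\rho_0)^j(1+nt^2),\\
|\lambda\mu|^{1/2}|R_j|\le Cj\,\frac{(ts)^{1/2}}m\,(m/\rho_0)^j,
\end{gather*}
and the analogous bounds hold for $B_{y,j}$ and $E_{y,j}$. Moreover $|e^{\Phi_X(\lambda)}|\le Ce^{-\tau nt^2/2}$ and $|e^{-\Phi_Y(\mu)}|\le Ce^{-\tau ns^2/2}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bounds} and Cauchy's estimate give $|[A_x]_j|,|[\cL_\xi]_j|\le C\rho_0^{-j}$. The first bound follows.

By \eqref{eq:Abel} and the periodicity of the angles, $F_x-n\cF_{x/2n}$ is a combination of the $\cL_\xi$ with bounded coefficients. Since $x/2n=p^*+O(n^{-1/2})$, we get
\[
[F_x]_1=X/r+O(1),\qquad [F_x]_2=\tau n+O(\sqrt n),\qquad |[F_x]_j|\le Cn\rho_0^{-j}.
\]
Hence $|E_{x,1}|\le C(t+\sqrt n\,t^2+nt^3)$, and $|E_{x,j}|\le Cnt^2(t/\rho_0)^j$ for $j\ge2$. This is the second bound.

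The function $R=rS-(\lambda-\mu)^{-1}$ is holomorphic when both variables are in the neck. Consider the four tori $|\lambda|=(\rho_0/r)^{\pm1}$, $|\mu|=(2\rho_0/r)^{\pm1}$. On each of them $|\lambda\mu|^{1/2}|R|\le C$, by Lemma~\ref{lem:bounds}(ii). So the coefficient of $\lambda^l\mu^{l'}$ in $R$ is at most $C(r/\rho_0)^{|l+1/2|+|l'+1/2|}$. There are $4j$ monomials in $R_j$, and this gives the third bound.

Finally $|X|\le Cr\sqrt n$, so $\Re\Phi_X(\lambda)\le C\sqrt n\,t-\tau nt^2$ on the imaginary axis. The same holds for $-\Re\Phi_Y(\mu)$ on the real axis, with $s$ in place of $t$.
\end{proof}

Let $\Pi(\epsilon)$ denote the right side of \eqref{eq:Pi}, and let $0<\kappa\le\rho_0/2$. By Lemma~\ref{lem:terms}, $\Pi(\epsilon)$ is holomorphic for $|\epsilon|\le\kappa/m$, and its exponential factor is at most $Ce^{C\kappa nm^2}$ there. Fix $\kappa$ so small that $C\kappa\le\tau/4$. Using \eqref{eq:cauchy}, we obtain
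\[
r\,\Big|\frac{\Pi(\epsilon)}{\lambda-\mu}\,e^{\Phi_X-\Phi_Y}\,d\lambda\,d\mu\Big|\le \frac Cm\,e^{-\tau nm^2/4}\,dt\,ds\qquad\text{for }|\epsilon|\le\kappa/m .
\]
Cauchy's estimate in $\epsilon$ now gives
\begin{equation}\label{eq:Pij}
r\,\Big|\frac{\Pi_j}{\lambda-\mu}\,e^{\Phi_X-\Phi_Y}\,d\lambda\,d\mu\Big|\le C\kappa^{-j}m^{j-1}e^{-\tau nm^2/4}\,dt\,ds
\end{equation}
for all $\lambda$ and $\mu$ on the axes. When $m\le\kappa/2$, we can sum over $j\ge N$ and get
\begin{equation}\label{eq:rem}
r\,\Big|\frac{\Pi(1)-\sum_{j<N}\Pi_j}{\lambda-\mu}\,e^{\Phi_X-\Phi_Y}\,d\lambda\,d\mu\Big|\le C\kappa^{-N}m^{N-1}e^{-\tau nm^2/4}\,dt\,ds .
\end{equation}
Lemma~\ref{lem:terms} also shows that $|e^{F_x}|\le C$ for $t\le\kappa$, and $|e^{-F_y}|\le C$ for $s\le\kappa$.

\subsection{Integral formulas}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
We have
\begin{equation}\label{eq:gauss}
\int_0^\infty\!\!\int_0^\infty m^{j-1}e^{-\tau nm^2/4}\,dt\,ds=O(n^{-(j+1)/2}),
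\end{equation}
so \eqref{eq:Pij} bounds the term with index $j$.

Take a convergent sequence with $n\to\infty$, and apply Lemma~\ref{lem:paths} to the limit of $\cF_{p^*}$. Its leading term is a positive multiple of $u^2$. The paths that start along the real axis end in $I_1\cup I_3$, and those that start along the imaginary axis end in $I_2\cup I_4$. The two kinds alternate, so each arc receives exactly one path. Let $\gamma_q$ be the path to $I_q$, chosen to avoid the other collapsed circles, with its part inside $\cC_1$ removed. Eventually these paths are admissible in Theorem~\ref{thm:formula}. Choose $\eta\le\kappa/2$ so small that in $|u|\le\eta$ they coincide with the axes.

In the neck, $\Gamma_1-\Gamma_3$ runs along the real axis and $\Gamma_2-\Gamma_4$ along the imaginary axis. If $\gamma_1$ starts to the right, both axes have their usual orientation. Otherwise both are reversed, which leaves the double integral unchanged.

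Call the part of $\Gamma_q$ that lies over $|u|\ge\eta$ its outer part. In the Aztec diamond, the masses of $F_x$ and $F_y$ are nonnegative on $I_2\cup I_4$ and nonpositive on $I_1\cup I_3$. Apply Lemma~\ref{lem:tail} to $F_x/n$ and to $-F_y/n$, and use Lemma~\ref{lem:bounds}(iii). We find that $\psi_x$ has size $O(e^{-cn})$ on the outer parts of $\Gamma_2$ and $\Gamma_4$, and that $\phi_y$ has size $O(e^{-cn})$ on the outer parts of $\Gamma_1$ and $\Gamma_3$. On the rest of these contours their sizes are bounded. If at least one variable is in an outer part, then $S$ has bounded size, by Lemma~\ref{lem:bounds}(ii). The contours have bounded length, so this region contributes $O(e^{-cn})$ to \eqref{eq:I}.

The remaining region is $m\le\eta$, where
\[
\psi_x(u)S(u,v)\phi_y(v)\,du\,dv=r\,\frac{\Pi(1)}{\lambda-\mu}\,e^{\Phi_X(\lambda)-\Phi_Y(\mu)}\,d\lambda\,d\mu .
\]
By \eqref{eq:rem} and \eqref{eq:gauss}, we may replace $\Pi(1)$ by $\sum_{j<N}\Pi_j$ with error $O(n^{-(N+1)/2})$. By \eqref{eq:Pij}, extending the resulting integrals to the full axes costs $O(e^{-cn})$.
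\end{proof}

\section{Asymptotics of $\KK(x,y)$}\label{sec:gas}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
Put $d=|x-y|$ and $Z=X-Y$, so that $|Z|\asymp rd$ by Lemma~\ref{lem:saddle}. Take a convergent sequence with $r\to0$. If $d$ stays bounded, then $r\mathcal B$ is bounded, and so is \eqref{eq:gas}, by Lemma~\ref{lem:bounds}. We may therefore assume that $d\to\infty$ and that $(x-y)/d$ converges.

Up to a combination of the $\cL_\xi$ with bounded coefficients,
\[
F_x-F_y=\tfrac12(x_1-y_1)(\cL^{(3)}-\cL^{(1)})+\tfrac12(x_2-y_2)(\cL^{(2)}-\cL^{(4)}).
\]
So $(F_x-F_y)/d$ has a limit $H_*$ whose masses change sign twice, and $H_*'(0)=\lim Z/(rd)\neq0$. Lemma~\ref{lem:paths} gives a path $\gamma$ that leaves $0$ in the direction $\omega$, with $|\omega|=1$ and $\omega H_*'(0)<0$, and ends at a positive mass. By \eqref{eq:free}, it eventually ends in a free arc, where the masses of $F_x-F_y$ are nonnegative. We use this path in \eqref{eq:gas}. For small $\eta$, Lemma~\ref{lem:tail} shows that the outer part of its double contributes $O(e^{-cd})$.

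The rest of the double is the part of the ray $\lambda\in\omega\mathbb R_+$ on which $t=r\max(|\lambda|,|\lambda|^{-1})\le\eta$. As in Lemma~\ref{lem:terms}, we have there
\begin{gather*}
\Re(Z\lambda+\overline Z/\lambda)\le-c\,d\cdot t,\qquad |F_x-F_y-Z\lambda-\overline Z/\lambda|\le C(t+d\cdot t^2),\\
|A_{x,0}B_{y,0}\,du|\le C\,\mathrm dt,\qquad |(A_xB_y-A_{x,0}B_{y,0})\,du|\le Ct\,\mathrm dt .
\end{gather*}
The first and third of these bounds hold on the whole ray. Take $\eta$ so small that $C\eta\le c/2$. Then
\[
\KK(x,y)=\frac r{2\pi}\int_0^{\omega\infty}\Big(\sa_x+\frac{\overline{\sa_x}}\lambda\Big)\Big(\sbb_y+\frac{\overline{\sbb_y}}\lambda\Big)e^{Z\lambda+\overline Z/\lambda}\,d\lambda+O\Big(\int_0^\infty(t+d\cdot t^2)e^{-c\,d\cdot t/2}\,\mathrm dt\Big),
\]
and the error is $O(d^{-2})$. Rotate the ray to the direction $-\overline Z/|Z|$. The identity $\int_0^\infty t^{j-1}e^{-|Z|(t+1/t)}\mathrm dt=2\mathrm K_{|j|}(2|Z|)$, for $j=0,\pm1$, shows that the main term is $r\mathcal B(Z;\sa_x,\sbb_y)$.
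\end{proof}

\appendix
\section{Some more proofs}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:formula}}\label{sec:formulaproof}

For an edge $(x,y)$, the differential $\psi_x\phi_y\,du$ has exactly two poles on $\Sigma$, both simple, at $\xi$ and $\xi'$. Its residues are opposite. They are purely imaginary, because the differential is imaginary along $\cC_0$. So $K(y,x)$ is real and nonzero.

\textit{The sign condition.} The four vertices around a face $f$ carry the functions $e^{\pm F_f}\sigma_q$, where $\sigma_q$ has its pole at an angle $\xi_q\in I_q$, and the colors alternate with $q$. The entries of $K$ around $f$ are $K_q=(i\Res_{\xi_q}\sigma_q\sigma_{q+1})^{-1}$. Since the two residues of $\sigma_q\sigma_{q+1}$ are opposite,
\[
\frac{K_1K_3}{K_2K_4}=\frac{(\sigma_3/\sigma_1)(\xi_2)}{(\sigma_3/\sigma_1)(\xi_4)} .
\]
On $\cC_0$ the function $\sigma_3/\sigma_1$ is real, and it changes sign exactly at $\xi_1$ and $\xi_3$. So the ratio is negative, which is the Kasteleyn condition.

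\textit{The relation $K\psi=0$.} A black vertex $y$ has neighbors $x^1,\dots,x^4$, with $\bD(x^q)-\bD(y)=\xi_q+\xi_{q+1}$ for some $\xi_q\in I_q$. The differential $\omega_q=K(y,x^q)\psi_{x^q}\phi_y\,du$ has residue $-i$ at $\xi_q$ and $i$ at $\xi_{q+1}$. Hence $\sum_q\omega_q$ has no poles. As $B_y\ne0$ on $\cC_0$, the function $\Psi=\sum_qK(y,x^q)\psi_{x^q}$ is $e^{F_y}$ times a holomorphic function. If $f$ is a face at distance one from $y$, then $e^{-F_f}\Psi$ is holomorphic and $\chi'$-real. By Lemma~\ref{lem:sections} it is zero. Thus
\begin{equation}\label{eq:kernel}
\sum_xK(y,x)\psi_x=0 .
\end{equation}

\textit{The whole plane inverse.} Let $\gamma$ and $\gamma'$ be disjoint paths from $\cC_1$ to $\cC_0$. We will use the fact that $\Gamma-\Gamma'$ is the oriented boundary of the double of the region swept counterclockwise from $\gamma$ to $\gamma'$.

If $y'\ne y$, then by \eqref{eq:free} some arc is free for all four pairs $(x,y)$ with $x$ adjacent to $y'$. So $\sum_xK(y',x)\KK(x,y)=0$ by \eqref{eq:kernel}. For $y'=y$, let $\gamma$ end between $I_4$ and $I_1$. Then $K(y,x^q)\KK(x^q,y)=\frac1{2\pi}\int_\Gamma\omega_q$ for $q=1,2,3$. For $q=4$ the path must be moved past $\xi_1$ to the free arc $I_2$, which gives
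\[
K(y,x^4)\KK(x^4,y)=\frac1{2\pi}\int_\Gamma\omega_4-i\Res_{\xi_1}\omega_4=\frac1{2\pi}\int_\Gamma\omega_4+1 .
\]
Since $\sum_q\omega_q=0$, the four terms add up to $1$.

\textit{The boundary.} Let $y$ be in the Aztec diamond. By \eqref{eq:Abel}, $\phi_y$ has poles only in $I_2\cup I_4$. If $0\le x_2\le2n$ and $-1\le x_1\le2n+1$, then $\psi_x$ has poles only in $I_1\cup I_3$. So \eqref{eq:I} is defined for these $x$, which include all neighbors of the black vertices of the diamond. By \eqref{eq:kernel}, $\KK+\mathcal I$ is inverted by the whole plane matrix $K$ in each row indexed by such a black vertex. It remains to show that $\KK+\mathcal I$ vanishes when $x_1=-1$ or $x_1=2n+1$.

If $x_1=-1$, then $\psi_x$ has no poles in $I_1$. The cycle $\Gamma_4-\Gamma_2$ bounds a region that contains $I_1$ and $\Gamma_1$, but not $I_3$ or $\Gamma_3$. Hence $\int_{\Gamma_2-\Gamma_4}\psi_x(u)S(u,v)\,du$ equals $-2\pi i\,\psi_x(v)$ for $v\in\Gamma_1$, and $0$ for $v\in\Gamma_3$. So $\mathcal I=-\frac1{2\pi}\int_{\Gamma_1}\psi_x\phi_y\,dv=-\KK$, because $I_1$ is free.

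If $x_1=2n+1$, then $\psi_x$ has no poles in $I_3$. Using the complementary region, we get $\mathcal I=-\frac1{2\pi}\int_{\Gamma_3}\psi_x\phi_y\,dv=-\KK$. So $\KK+\mathcal I$ is a right inverse of the finite square matrix $K$, and hence its inverse. \qed

\subsection{Proof of Theorem~\ref{thm:periodic}}

Let $P(z,w)$ be the characteristic polynomial of $\nu$, and let $V$ be its zero set in $\mathbb P^1\times\mathbb P^1$. We use the following known results.

\begin{enumerate}
\item[(F1)] \cite{KOS,KO,MR} The Newton polygon of $P$ is a rectangle independent of $\nu$. The curve $V$ is an irreducible Harnack curve, and its only singularities in $(\mathbb C^*)^2$ are isolated real nodes. Its normalization $\Sigma$, of genus $g$, has $g+1$ real circles, which cut it into two planar halves. One circle contains all zeros and poles of $z$ and $w$. The map $\operatorname{Log}$ sends the others onto the boundaries of the holes, which are convex.
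\item[(F2)] \cite{Fock,BCdT,BdT} There are angles on the first circle, periodic and ordered as in (D2), and a vector $t\in\mathbb R^g$, such that $\nu$ is gauge equivalent to the weights
\[
\Big|\frac{E(\xi,\xi')}{\theta(t+\bD(f))\,\theta(t+\bD(f'))}\Big| .
\]
Here $E$ is the prime form, $\theta$ is the Riemann theta function, and $f,f'$ are the faces bordering the edge. Up to inverting $z$ or $w$, their divisors are $\bD(0,0)-\bD(2k,0)$ and $\bD(0,0)-\bD(0,2\ell)$. The function $u\mapsto\theta(t+\bD(x)-u)$ has exactly one zero on each of the other $g$ circles, and no further zeros.
\end{enumerate}

\textit{Identification of the weights.} By Koebe's theorem, the half of $\Sigma$ for which the arcs run counterclockwise is conformal to a domain as in (D1). A M\"obius map puts the center of the chosen circle $\cC_1$ at $0$. The expressions
\[
\theta(t+\bD(x)-u)\prod_\xi E(u,\xi)^{-\bD(x)(\xi)},\qquad \theta(t+\bD(y)+u)\prod_\xi E(u,\xi)^{\bD(y)(\xi)}
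\]
are sections of a fixed line bundle $L$ and of its Serre dual. For a given $x$, the first has divisor $\sum_jb_j-\bD(x)$ with $b_j\in\cC_j$.

Consider $e^{F_x+h}\prod_j\frac{u-b_j}{u-o_j}$. For a suitable solution $h$ of the modified Dirichlet problem, it is $\chi$-real for some $\chi$ with $\chi_1=1$, and it has that same divisor. So $L\cong L_\chi$, and by uniqueness the two expressions are multiples of $\psi_x$ and $\phi_y$. For an edge, the residue of their product at $\xi$ is $\pm\theta(t+\bD(f))\theta(t+\bD(f'))/E(\xi,\xi')$. Thus \eqref{eq:K} is gauge equivalent to Fock's weights.

The function $z$ is real and nonzero on the inner circles, so it has a single-valued logarithm on $D$. By uniqueness in the modified Dirichlet problem, and the same argument for $w$,
\begin{equation}\label{eq:zw}
z=\mathrm{const}\cdot e^{k(\cL^{(3)}-\cL^{(1)})},\qquad w=\mathrm{const}\cdot e^{\ell(\cL^{(2)}-\cL^{(4)})}.
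\end{equation}

\textit{Smoothness at infinity.} Let $J$ be the number of distinct points among the $\beta_j$. The differential $d\log w$ has $J$ simple poles, and so has $2g-2+J$ zeros. At least two lie on each inner circle, at the extrema of $|w|$. At least one lies between any two consecutive poles in the same arc, which gives $J-2$ more. There are thus no others, and $w$ is injective with nonzero derivative on $I_1$ and on $I_3$. The same holds for $z$ on $I_2$ and on $I_4$. Therefore $V$ is smooth outside $(\mathbb C^*)^2$.

\textit{Separation.} Let $\nu_j\to\nu$ be a convergent sequence of weights with values in $[1/M,M]$. We show that along a subsequence the data stay separated.

Away from small balls around the nodes of $V$, the curves $V_j$ converge smoothly to $V$, compatibly with complex conjugation. In each ball, the Morse lemma gives real analytic coordinates in which $V_j=\{w_1^2+w_2^2=\epsilon_j\}$, with $\epsilon_j\to0$. Here $\epsilon_j\ge0$, since otherwise the real circles would not disconnect $\Sigma_j$. So the half $\Sigma_j^+$ consists of a small deformation of $\Sigma^+$ with discs around the nodes removed, together with one disc or annulus for each node. Each such annulus ends at a real circle.

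Let $\pi_j$ map $\Sigma_j^+$ conformally onto a circular domain in the unit disc, taking the circle that carries the angles to $\cC_0$. Normalize $\pi_j$ at three points of that circle which have distinct limits. By reflection, $\pi_j$ extends injectively to collars of fixed width around the real circles that do not come from nodes. Injective holomorphic maps normalized at three points form a normal family with injective limits. So a subsequence converges to an injective map $\pi$ on a neighborhood of $\overline{\Sigma^+}$ with the nodes removed.

The map $\pi$ extends holomorphically over the nodes, and it stays injective by the open mapping theorem. It sends the real circles of $\Sigma$ to disjoint circles, and the nodes to distinct interior points. The circles that come from nodes are enclosed by the images of arbitrarily small loops, so they collapse to these points. The angles converge to the images of the zeros and poles of $z$ and $w$. Hence the circles stay apart, and so do the arcs. The M\"obius maps that center $\cC_1$ stay in a compact set. This proves the existence of $\delta$.

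\textit{The area.} If $\mathsf A\to0$ along such a sequence, then the chosen circle comes from a node, so $r\to0$. By \eqref{eq:zw}, the boundary of the hole is, up to translation, the curve
\[
\big(2kr\Re(\zeta_1\lambda),\ 2\ell r\Re(\zeta_2\lambda)\big)+O(r^2),\qquad|\lambda|=1,
\]
and the error bound also holds for the derivative. Together with Lemma~\ref{lem:saddle}, this gives \eqref{eq:area}.

Near a given node, the number $\epsilon$ in the Morse lemma is a smooth nonnegative function of the weights, and it vanishes at the nodal weights. A change of $O(n^{-1/2})$ in the weights therefore gives $\epsilon=O(1/n)$. The hole that opens has area $O(\epsilon)$, which proves the last assertion of the theorem.

\textit{The ordered phase.} Take the constants in \eqref{eq:zw} equal to $1$. Then $z$ and $w$ are real on all circles. By uniqueness we may choose the signs so that a translation by $(2k,0)$ multiplies $\psi$ by $z$ and $\phi$ by $1/z$, and similarly for $(0,2\ell)$ and $w$. Then $K$ is periodic, and by \eqref{eq:kernel} its spectral curve is parametrized by $(z,w)$.

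The mean of $\operatorname{Log}(z,w)$ over $\cC_1$ is the origin, so by convexity the origin lies in the chosen hole. Hence $K$ has an exponentially decaying two-sided inverse, which is that of the ordered phase \cite{KOS}. It is then the only bounded right inverse of $K$. Since $\KK$ is bounded by Theorem~\ref{thm:gas}, the two coincide. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

Put
\[
\Theta(u)=\prod_{j\ge0}(1-r^{2j}u)(1-r^{2j+2}/u),\qquad \vartheta(u)=\sum_{j\in\mathbb Z}(-1)^jr^{j^2}u^j,
\]
and choose $r$ small with $a=\vartheta(1)/\vartheta(-1)$. Then $\varrho=r(1+O(r^4))$. Take $g=1$, let the angles in $I_1,\dots,I_4$ be $1,i,-1,-i$, and let $\chi_0=i^{1-n}$. We have $e^{\cL_\xi(u)}=\Theta(u/\xi)$, so $[\cL_\xi]_j=-\xi^{-j}/(j(1-r^{2j}))$. It follows that
\[
p^*=(\tfrac12,\tfrac12),\qquad \zeta_1=\frac2{1-r^2},\qquad\zeta_2=\frac{2i}{1-r^2},\qquad\tau=\frac1{1-r^4}.
\]

For $f\in\mathbb Z^2$ put $\chi(f)=\chi_0\prod_\xi\xi^{-\bD(f)(\xi)}$. Then $\chi(0,0)=i$, and $\chi(f)$ changes sign under the translations $(2,0)$ and $(0,2)$. Thus $\chi(x)=i(-1)^{\varepsilon_1}$ and $\chi(y)=-(-1)^{\varepsilon_2}$. At faces with even coordinates $\chi(f)=\pm i$. At faces with odd coordinates, $\chi(f)=-1$ if the surrounding edges have weight $a$, and $\chi(f)=1$ otherwise. Checking \eqref{eq:real} on both circles gives
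\[
A_x=\sa_x\,\vartheta(\chi(x)u),\quad \sa_x^2=-\chi(x),\qquad B_y=\sbb_y\,\vartheta(\overline{\chi(y)}u),\quad\sbb_y^2=-\overline{\chi(y)} .
\]
For an edge we have $\xi'=i\xi$, where $\xi=1,i,-1,-i$ for $x-y=(1,-1),(-1,-1),(-1,1),(1,1)$ respectively. If $f,f'$ are the bordering faces, \eqref{eq:K} becomes
\[
K(y,x)=\frac{(i-1)\overline\xi}{\sa_x\sbb_y}\cdot\frac{\prod_{j\ge1}(1-r^{2j})^2(1+r^{4j})}{\vartheta(\chi(f))\,\vartheta(\chi(f'))}=\frac{(1-i)\,i^{\,y_2-x_2}\,\mathcal N}{\sa_x\sbb_y}\,K_a(y,x),
\]
where
\[
\mathcal N=\frac{\prod_{j\ge1}(1-r^{2j})^2(1+r^{4j})}{\vartheta(i)\vartheta(1)}=a^{-1/2}(1+O(r^2)).
\]
Hence $K_a^{-1}(x,y)=(1-i)\,i^{\,y_2-x_2}\mathcal N(\sa_x\sbb_y)^{-1}K^{-1}(x,y)$. The same factor turns $\KK$ into a bounded right inverse of $K_a$ on the plane, which must be $\KK_a$. Moreover
\[
\frac{\Pi_0}{\sa_x\sbb_y}=\Big(1+\frac{i(-1)^{\varepsilon_1}}\lambda\Big)\Big(1+\frac{(-1)^{\varepsilon_2}}\mu\Big).
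\]

Sections of $L_{\overline\chi}$ are the functions on $\mathbb C^*$ with $\sigma(u)=\overline{\chi_0}\,r\,\sigma(r^2u)$. So
\[
S(u,v)=\sum_{j\in\mathbb Z}\frac{(\overline{\chi_0}\,r)^j}{r^{2j}u-v},\qquad R_1=\frac{\chi_0r}{1-\chi_0r}\,\frac1\lambda-\frac{\overline{\chi_0}\,r}{1-\overline{\chi_0}\,r}\,\frac1\mu .
\]
Now apply \eqref{eq:main3} with $N=2$, using at first the coordinates \eqref{eq:coords}. In this model
\[
[A_x]_1=O(r),\qquad [F_x]_1=X/r,\qquad [F_x]_2=\tau n+O(1),\qquad [F_x]_3=O(\sqrt n),
\]
and similarly for $y$. Recall that $r\le t,s$. So $A_{x,1}$, $B_{y,1}$, $E_{x,1}$, $E_{y,1}$ and $R_1-r(\chi_0/\lambda-\overline{\chi_0}/\mu)$ all satisfy the bounds of Lemma~\ref{lem:terms} for $j=2$. By \eqref{eq:cauchy} and \eqref{eq:gauss}, they contribute $O(n^{-3/2})$. What remains of $\Pi_1$ is $\Pi_0\,(\lambda-\mu)\,r(\chi_0/\lambda-\overline{\chi_0}/\mu)$.

Finally, $r$, $\mathcal N$ and the coordinates \eqref{eq:coords} differ from $\varrho$, $a^{-1/2}$ and the coordinates in Theorem~\ref{thm:two} by factors $1+O(r^2)$. By the same bounds, this replacement changes the integrals by $O(r^2n^{-1/2})=O(n^{-3/2})$. This proves \eqref{eq:two}. \qed

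\end{document}
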